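\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Roman{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cmcone}{\mbox{CMC-$1$}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\title[Complete CMC-1 faces and the Schwarz lemma]{
  Complete mean curvature one faces in de Sitter $3$-space
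  and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
 Fujimori, Rossman, Umehara, Yamada and Yang proved that a complete
 end of a spacelike constant mean curvature one (\cmcone) face in
 de Sitter $3$-space is elliptic or parabolic and has finite total
 curvature. They also proved an Osserman-type inequality for complete
 \cmcone{} faces and determined the case of equality.

 We give short proofs of both theorems. One area estimate, obtained
 from the Schwarz lemma, controls the conformal type and the total
 curvature. One explicit formula then shows that every complete
 regular end, elliptic or parabolic, is a finitely sheeted graph over
 a punctured disk.
\end{abstract}
\maketitle

\section*{Introduction}
Let $F$ be a holomorphic immersion of a Riemann surface into $\SL_2\C$
with $\det dF=0$. Its projection to the hyperbolic space
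$H^3=\SL_2\C/\SU_2$ has constant mean curvature one (\cmcone), see
\cite{Br,UY1}. Its projection to the de Sitter space
$S^3_1=\SL_2\C/\SU_{1,1}$ is a spacelike \cmcone{} surface wherever the
induced metric is nondegenerate \cite{AA}. Singular points have to be
admitted in a global theory, since complete spacelike \cmcone{}
immersions into $S^3_1$ are totally umbilic \cite{Ak,R}. For this
purpose Fujimori \cite{F} introduced \emph{\cmcone{} faces}.

Around an end of a \cmcone{} face, $F$ has a monodromy in $\SU_{1,1}$,
and the end is named elliptic, parabolic or hyperbolic after it. The
following two theorems are the main results of Fujimori, Rossman,
Umehara, Yamada and Yang \cite{FRUYY}. The terms are explained in
Section~\ref{sec:prelim}.

\begin{introtheorem}\label{thm:main}
 Every complete end of a \cmcone{} face in $S^3_1$ is elliptic or
 parabolic, that is, not hyperbolic, and has a neighborhood of finite
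 total curvature.
\end{introtheorem}

\begin{introtheorem}\label{thm:osserman}
 Let $f\colon M^2\to S^3_1$ be a complete \cmcone{} face with
 hyperbolic Gauss map $G$. Then $M^2$ is conformally a compact Riemann
 surface $\overline M^2$ with finitely many points $p_1,\dots,p_n$
 removed, and
 \begin{equation}\tag{$*$}\label{eq:osserman}
   2\deg(G)\ge-\chi(\overline M^2)+2n.
 \end{equation}
 The two sides are equal precisely when all ends are regular and
 properly embedded.
\end{introtheorem}

The proof of Theorem~\ref{thm:main} in \cite{FRUYY} takes the conformal
type of the ends from Huber's theorem \cite{H}, by way of the appendix
of \cite{UY3}. It then classifies projective connections on the
punctured disk, applies the theorems of Picard and Montel, and
estimates the total curvature for each type of monodromy. This can be
shortened by using the description of isolated singularities of
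hyperbolic metrics due to Nitsche \cite{N} and Heins \cite{He}, of
which Feng, Shi and Xu \cite{FSX} gave a direct proof, following
A.~Yamada \cite{Y}. That route still begins with Huber's theorem (see
\cite{Z} for a recent proof). It also leaves the analysis of ends in
Theorem~\ref{thm:osserman} as it is. There, elliptic ends are treated
in \cite{F} through the theory of surfaces in $H^3$, and parabolic ends
in \cite{FRUYY} by a separate expansion.

Our proofs use none of these results, and rest on two observations.
First, by the Schwarz lemma, the logarithm of the ratio of the induced
metric to the Poincar\'e metric tends to infinity along a complete end.
Integrating its Laplacian bounds the total curvature and the Poincar\'e
area at the same time, and the conformal type follows from the latter.
Second, a closed formula for $f$ puts every complete regular end of a
face that is not totally umbilic into the form $\xi\mapsto(\xi^d,*)$.
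Here $d+1$ is the order of a pole of $dF\,F^{-1}$. This gives the
identity
\begin{equation}\tag{$**$}\label{eq:jm}
   2\deg(G)=-\chi(\overline M^2)+\sum_{j=1}^n(d_j+1)
\end{equation}
when all ends are regular, an analogue of the Jorge--Meeks formula
\cite{JM}. Both \eqref{eq:osserman} and its equality condition can be
read from it.

Several ingredients are known, and we credit them here although we
prove them below. Lemma~\ref{lem:schwarz} is a Schwarz lemma of the
kind found by Yau \cite{Yau}. Its proof combines Osserman's use of flat
disks \cite{O} with the inequality $ds\le|\omega|$ used in
\cite{UY3,FRUYY}. The exclusion of hyperbolic monodromy on a punctured
disk is the argument of \cite[Lemma~7]{Y}, as presented in \cite{FSX},
and Lemma~\ref{lem:normal} is the normal form of \cite{FSX}.
Lemma~\ref{lem:formula} is a real form of Small's formula \cite{Sm},
related to Epstein's description of surfaces in $H^3$ by conformal
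metrics \cite{E}. The final count of zeros and poles is that of
\cite{UY2,F}.

Section~\ref{sec:prelim} fixes notation and states the facts that we
quote. Section~\ref{sec:intrinsic} contains the area estimate and the
proof of Theorem~\ref{thm:main}. Regular ends are studied in
Section~\ref{sec:extrinsic}, and Theorem~\ref{thm:osserman} is proved
in Section~\ref{sec:osserman}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The representation formula}
We regard $S^3_1$ as the set of Hermitian $2\times2$ matrices of
determinant $-1$, with the metric given by the quadratic form $-\det$.
Put $e_3=\operatorname{diag}(1,-1)$, so that
$\SU_{1,1}=\{A\in\SL_2\C\,;\,Ae_3A^*=e_3\}$. Surfaces are assumed to be
connected.

A \emph{\cmcone{} face} is a smooth map $f\colon M^2\to S^3_1$ with
nowhere vanishing differential which is a spacelike \cmcone{} immersion
on an open dense set, and whose conformal structure on that set is
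locally induced by $C^1$ Riemannian metrics on $M^2$. A point where the
induced metric $ds^2$ degenerates is \emph{singular}. The surface $M^2$
is orientable \cite{KU}. We use the definition only through the
following representation.

\begin{fact}[{\cite{AA}, \cite[Section~1]{F}}]\label{fact:rep}
 Let $f\colon M^2\to S^3_1$ be a \cmcone{} face. Then $M^2$ has a
 complex structure, and on its universal cover there are a holomorphic
 immersion $F$ into $\SL_2\C$, a meromorphic function $g$ with
 $|g|\not\equiv1$ and a holomorphic $1$-form $\omega$ such that
 \begin{equation}\label{eq:rep}
   f=Fe_3F^*,\qquad
   F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,\qquad
   ds^2=(1-|g|^2)^2|\omega|^2.
 \end{equation}
 The singular set is $\{|g|=1\}$. The lift $F$ is unique up to
 $F\mapsto FA^{-1}$ with $A\in\SU_{1,1}$, which replaces $g$ by its
 image under the M\"obius transformation $A$.
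\end{fact}

By \eqref{eq:rep}, the Gaussian curvature $K$ of $ds^2$ satisfies
$K\,ds^2=4|dg|^2/(1-|g|^2)^2$, so that $K\ge0$. The \emph{Hopf
differential} $Q=\omega\,dg$ and the \emph{hyperbolic Gauss map}
$G=dF_{11}/dF_{21}=dF_{12}/dF_{22}$ do not depend on the lift, and so
are defined on $M^2$.

\begin{remark}\label{rem:normalize}
 The face $-f$ is congruent to $f$ and has the lift
 $F\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$. This
 replaces $g$ by $1/g$ and preserves $G$, $Q$ and $ds^2$. Hence on a
 connected set without singular points we may assume that $|g|<1$.
 The rigid motion $f\mapsto BfB^*$, $B\in\SL_2\C$, has the lift $BF$.
 It preserves $g$ and $\omega$ and changes $G$ by the M\"obius
 transformation $B$.
\end{remark}

\subsection*{Completeness}
\begin{definition}
 A \cmcone{} face $f$ is \emph{complete} if $ds^2$ agrees with a
 complete Riemannian metric on $M^2$ outside a compact set. If
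 $\Omega\subset M^2$ is a closed region with compact smooth boundary,
 we say that $f$ is \emph{complete on $\Omega$} if $\Omega$ contains no
 singular point and all divergent paths in $\Omega$ have infinite
 length.
\end{definition}

An \emph{end} is represented by a closed region diffeomorphic to
$S^1\times[0,\infty)$, which we shrink freely. It is \emph{complete} if
$f$ is complete on such a region, and \emph{properly embedded} if $f$
is a proper embedding on such a region. It is of \emph{puncture-type}
if it is conformally a punctured disk; this is not assumed in advance.
A puncture-type end is \emph{regular} if $G$ is meromorphic at the
puncture. If $G$ has an essential singularity at an end, then
$\deg(G)=\infty$.

\subsection*{Monodromy of ends}
Continuation of $F$ once around an end multiplies it on the right by
some $T\in\SU_{1,1}$, and changes $g$ by the M\"obius transformation
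$T^{-1}$. As an isometry of the Poincar\'e disk, $T$ is of exactly one
of three types. It is \emph{elliptic} if it is a rotation, possibly
trivial. It is \emph{parabolic} if it is a nonzero Euclidean
translation in a half-plane model. It is \emph{hyperbolic} if it is a
translation along a geodesic by some distance $\ell>0$, and then it
moves every point by at least $\ell$. The type of the end is the type
of $T$. It is the same for $f$ and $-f$.

\subsection*{The Poincar\'e metric}
A Riemann surface covered by the disk has a unique complete conformal
metric of curvature $-1$, its \emph{Poincar\'e metric}. By the
Schwarz--Pick lemma, holomorphic maps do not increase these metrics.
The only noncompact Riemann surfaces not covered by the disk are $\C$
and $\C\setminus\{0\}$. The following classical fact is needed only for
the first assertion of Theorem~\ref{thm:osserman}.

\begin{fact}[{Siegel \cite{Si}, see \cite[Theorem~4.1.1]{Ka}}]
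\label{fact:siegel}
 If the Poincar\'e metric of a Riemann surface has finite area, then
 its Dirichlet polygon has finitely many sides. In particular the
 surface is diffeomorphic to a compact surface with finitely many
 points removed.
\end{fact}

\section{Intrinsic behavior of complete ends}\label{sec:intrinsic}

\subsection*{An area estimate}
Let $N$ be a Riemann surface with Poincar\'e metric $d\lambda^2$, and
let $f\colon N\to S^3_1$ be a \cmcone{} face which is complete on a
closed region $\Omega$ with compact nonempty smooth boundary. Let
$\delta$ be the distance to $\partial\Omega$ in $(\Omega,ds^2)$. By the
Hopf--Rinow theorem, closed bounded subsets of $\Omega$ are compact. In
particular the sets $\{\delta\le R\}$ are compact.

\begin{lemma}\label{lem:schwarz}
 On $\Omega$ we have $\delta\,d\lambda\le2\,ds$.
\end{lemma}
\begin{proof}
 Let $p$ be an interior point of $\Omega$ and $\tilde p$ a point over
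 it in the universal cover of $N$. Let $U$ be the component containing
 $\tilde p$ of the preimage of the interior of $\Omega$. We may assume
 that $|g|<1$ on $U$ and, by the choice of the lift, that
 $g(\tilde p)=0$. Then $|\omega|^2$ is a flat metric on $U$, and
 $ds\le|\omega|$ with equality at $\tilde p$.

 A geodesic of $|\omega|^2$ which starts at $\tilde p$ and has length
 less than $\delta(p)$ projects to a path of $ds$-length less than
 $\delta(p)$. This path converges in the interior of $\Omega$, so the
 geodesic can be prolonged. Thus the exponential map of $|\omega|^2$ at
 $\tilde p$ is defined on the disk
 $D=\{x\in\C\,;\,|x|<\delta(p)\}$. By flatness it is an orientation
 preserving local isometry, hence holomorphic. Projecting to $N$, we
 get a holomorphic map $\varphi\colon D\to N$ with $\varphi(0)=p$ and
 $\varphi^*ds=|dx|$ at $0$. The Schwarz--Pick lemma gives
 $\varphi^*d\lambda\le2|dx|/\delta(p)$ at $0$.
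\end{proof}

\begin{proposition}\label{prop:area}
 Let $dA$ and $dA_\lambda$ be the area elements of $ds^2$ and
 $d\lambda^2$. Then
 \[
    \int_\Omega K\,dA+\int_\Omega dA_\lambda<\infty.
 \]
\end{proposition}
\begin{proof}
 Put $w=\log(ds/d\lambda)$. By Lemma~\ref{lem:schwarz},
 $e^w\ge\delta/2$, so the sets $\Omega_c=\{w\le c\}\subset\Omega$ are
 compact. Since the two metrics have curvatures $K$ and $-1$, the
 Laplacian of $ds^2$ satisfies
 \[
    -(\Delta w)\,dA=K\,dA+dA_\lambda.
 \]
 Let $c>\max_{\partial\Omega}w$ be a regular value of $w$. The boundary
 of $\Omega_c$ consists of $\partial\Omega$ and $\{w=c\}$, and the
 outward normal derivative $\partial_\nu w$ is positive on $\{w=c\}$.
 Green's formula gives
 \[
    \int_{\Omega_c}(K\,dA+dA_\lambda)
    =-\int_{\partial\Omega_c}\partial_\nu w\,ds
    \le-\int_{\partial\Omega}\partial_\nu w\,ds.
 \]
 The last integral does not depend on $c$. As $K\ge0$, it remains to
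 let $c\to\infty$.
\end{proof}

\subsection*{Conformal type and monodromy}
The next statement contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:end}
 A complete end of a \cmcone{} face has finite total curvature, is of
 puncture-type, and is not hyperbolic.
\end{theorem}
\begin{proof}
 By the uniformization of annuli, we may identify a neighborhood of the
 end, free of singular points, with $N=\{r<|z|<1\}$. Here $r\ge0$, and
 the end lies at $|z|\to r$. Apply Proposition~\ref{prop:area} to
 $\Omega=\{r<|z|\le r_1\}$, where $r<r_1<1$. It shows that the total
 curvature and the Poincar\'e area of $\Omega$ are finite.

 If $r>0$, then $N$ lies in the disk $\{|z|>r\}\cup\{\infty\}$. The
 Schwarz--Pick lemma then gives $d\lambda\ge2r|dz|/(|z|^2-r^2)$, so
 that $\Omega$ has infinite Poincar\'e area. Hence $r=0$.

 Write $\zeta=-\log z=t+i\theta$. We may assume that $g$ maps the
 half-plane $\{t>0\}$ into the unit disk. The Poincar\'e metric of the
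 half-plane is $|d\zeta|^2/t^2$. So by the Schwarz--Pick lemma, the
 distance between $g(\zeta)$ and $g(\zeta+2\pi i)$ is at most $2\pi/t$.
 Letting $t\to\infty$, we see that the monodromy moves some points by
 arbitrarily small distances. Therefore it is not hyperbolic.
\end{proof}

\begin{corollary}\label{cor:finite}
 If $f\colon M^2\to S^3_1$ is a complete \cmcone{} face, then $M^2$ is
 biholomorphic to a compact Riemann surface with finitely many points
 removed.
\end{corollary}
\begin{proof}
 This is clear if $M^2$ is compact, $\C$ or $\C\setminus\{0\}$.
 Otherwise apply Proposition~\ref{prop:area} with $N=M^2$, taking for
 $\Omega$ the closure of the complement of a large compact region with
 smooth boundary. It follows that $M^2$ has finite Poincar\'e area, and
 so finite topology by Fact~\ref{fact:siegel}. Its ends are of
 puncture-type by Theorem~\ref{thm:end}.
\end{proof}

\section{Extrinsic behavior of regular ends}\label{sec:extrinsic}
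In this section $g$ is nonconstant, or equivalently $Q\not\equiv0$.

\subsection*{A formula for the face}
Let $\zeta$ be a local complex coordinate. We write ${}'=d/d\zeta$ and
$Q=q\,d\zeta^2$. The Schwarzian derivative
$S(g)=(g''/g')'-\frac12(g''/g')^2$ is unchanged when $g$ is composed
with a M\"obius transformation. Put
\begin{equation}\label{eq:u}
   u=\frac{1-|g|^2}{2|g'|},\qquad
   \eta=u\,\frac{G''}{G'}+2\,\frac{\partial u}{\partial\zeta}.
\end{equation}
The two identities \eqref{eq:dual} below are standard \cite{UY1,UY2}.
They come out of the computation that gives \eqref{eq:formula}.

\begin{lemma}\label{lem:formula}
 The map $G$ is nonconstant, and
 \begin{equation}\label{eq:dual}
   dF\,F^{-1}=\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\frac{Q}{dG},
   \qquad 2q=S(g)-S(G).
 \end{equation}
 At nonsingular points where $g$ and $G$ are finite and $g'G'\ne0$, the
 entries of $f=(f_{jk})$ satisfy
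 \begin{equation}\label{eq:formula}
   f_{22}=\frac{|\eta|^2-1}{2u|G'|},\qquad
   f_{12}=Gf_{22}-\frac{G'}{|G'|}\,\bar\eta.
 \end{equation}
\end{lemma}
\begin{proof}
 Put $y=(g')^{-1/2}\left(\begin{smallmatrix}g\\1\end{smallmatrix}\right)$
 and $Y=Fy$. Then $\det(y',y)=1$ and $y''=-\frac12S(g)y$. The equation
 for $F$ in \eqref{eq:rep} says that
 \[
    F'v=q\det(v,y)\,Y\qquad(v\in\C^2).
 \]
 In particular $Y'=Fy'$, so $\det(Y',Y)=1$. Also the columns of $F'$
 are multiples of $Y$, so $Y_1/Y_2=G$. Hence $G$ is nonconstant and
 $Y=\pm(G')^{-1/2}\left(\begin{smallmatrix}G\\1\end{smallmatrix}\right)$.
 The identities \eqref{eq:dual} now follow from
 \[
    F'F^{-1}v=q\det(v,Y)\,Y,\qquad
    -\tfrac12S(G)Y=Y''=Fy''+F'y'=\bigl(q-\tfrac12S(g)\bigr)Y.
 \]

 Next, $2u=|y_2|^2-|y_1|^2$. Together with $\det(y',y)=1$ this gives
 \[
    \hat y:=2uy'-2\frac{\partial u}{\partial\zeta}\,y
      =\col{\bar y_2}{\bar y_1},\qquad\text{and so}\qquad
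    \hat y\hat y^*-yy^*=2u\,e_3.
 \]
 Therefore $2uf=\hat Y\hat Y^*-YY^*$, where
 \[
    \hat Y=F\hat y=2uY'-2\frac{\partial u}{\partial\zeta}\,Y
     =\pm(G')^{-1/2}\col{2uG'-\eta G}{-\eta}.
 \]
 The second column of this identity is \eqref{eq:formula}.
\end{proof}

\subsection*{The multiplicity of an end}
Consider a complete end, normalized so that $|g|<1$. By
Theorem~\ref{thm:end}, it is a punctured disk with elliptic or
parabolic monodromy.

\begin{lemma}\label{lem:normal}
 There are a number $\mu\ge0$ and a complex coordinate $z$ centered at
 the puncture such that, with respect to $\zeta=-\log z=t+i\theta$,
 \begin{equation}\label{eq:normal}
    u=\frac{\sinh\mu t}{\mu}\quad(u=t\text{ if }\mu=0),\qquad
    S(g)=-\frac{\mu^2}{2}.
 \end{equation}
\end{lemma}
\begin{proof}
 Neither $u$ nor $S(g)$ depends on the lift. If the end is elliptic,
 choose the lift so that the monodromy fixes $0$. Then $z^\kappa g$ is
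 single-valued for some $\kappa\in[0,1)$. It is bounded, so it extends
 holomorphically to $z=0$, and it vanishes there if $\kappa>0$. If
 $\kappa=0$, then $|g(0)|<1$ by the maximum principle, and we choose
 the lift so that $g(0)=0$. In both cases $g=z^\mu h$ with $\mu>0$,
 $h$ holomorphic and $h(0)\ne0$. Taking $zh^{1/\mu}$ as the new
 coordinate, we get $g=e^{-\mu\zeta}$, and \eqref{eq:normal} follows.

 If the end is parabolic, some M\"obius transform $\gamma$ of $g$ takes
 values in the right half-plane and has monodromy
 $\gamma\mapsto\gamma\pm2\pi i$. Then $e^{-\gamma}$ is single-valued
 and bounded, and has winding number $\pm1$ around the puncture. So it
 extends holomorphically with a simple zero. Taking it as the new
 coordinate, we get $\gamma=\zeta$. Hence $S(g)=0$ and
 $u=\Re\gamma/|\gamma'|=t$.
\end{proof}

From here on, both types of end are treated together. A point of
$S^3_1$ with $f_{22}\ne0$ is determined by $f_{22}$ and
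\[
    X:=f_{12}/f_{22},
\]
because its determinant is $-1$. So $(X,f_{22})$ are coordinates on
this part of $S^3_1$.

\begin{proposition}\label{prop:graph}
 Suppose that the end is complete and regular, and that
 $G(0)\ne\infty$. Then there is an integer $d\ge1$ with the following
 properties.
 \begin{enumerate}
  \item The form $Q/dG$ has a pole of order $d+1$ at the puncture.
  \item At the puncture $|f_{22}|\to\infty$, and $X=G(0)+a\xi^d$ for a
        constant $a\ne0$ and a complex-valued $C^1$ coordinate $\xi$
        centered there.
  \item The end is properly embedded if and only if $d=1$.
 \end{enumerate}
\end{proposition}
\begin{proof}
 The assertions are the same for $f$ and $-f$, so we assume $|g|<1$ and
 use the coordinates of Lemma~\ref{lem:normal}. Note that
 $d/d\zeta=-z\,d/dz$. Write $G=G(0)+\alpha z^m+\cdots$ with
 $\alpha\ne0$ and $m\ge1$. Then $G'=-m\alpha z^m+\cdots$, and
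 \[
    b:=\frac{G''}{G'}+\mu
 \]
 is holomorphic in $z$ at $0$, with $b(0)=\mu-m$. By \eqref{eq:normal}
 we have $2\,\partial u/\partial\zeta=\cosh\mu t=\mu u+e^{-\mu t}$.
 Hence \eqref{eq:u} and \eqref{eq:dual} become
 \begin{equation}\label{eq:b}
    \eta=ub+e^{-\mu t},\qquad 4q=b(b-2\mu)+2z\frac{db}{dz}.
 \end{equation}
 Since $q\not\equiv0$, we can write $b=\beta z^k+\cdots$ with
 $\beta\ne0$ and $k\ge0$. Then
 \begin{equation}\label{eq:q}
    4q=\beta z^k\bigl(2k-m-\mu+O(z)\bigr).
 \end{equation}
 Observe that if $k>0$, then $\mu=m$, so $u$ is comparable to
 $|z|^{-m}$.

 (1) If $k\ge m$, then $\mu=m$ and $q=O(z^{m+1})$ by \eqref{eq:q}. Thus
 \[
    ds=2u|q|\,|d\zeta|=O(e^{-t})\,|d\zeta|,
 \]
 and the ray $\theta=0$ has finite length, contrary to completeness.
 Hence
 \[
    d:=m-k\ge1.
 \]
 The number $2k-m-\mu$ equals $-m-\mu$ if $k=0$ and $-2d$ if $k>0$, so
 it is not zero. Therefore $Q/dG=-q\,dz/(zG')$ has order
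 $k-m-1=-(d+1)$.

 (2) We have $|ub|\to\infty$. Indeed, $u\to\infty$ and $b(0)\ne0$ if
 $k=0$, while $|ub|$ is comparable to $|z|^{-d}$ if $k>0$. Also $b/G'$
 has a pole of order $d$. So \eqref{eq:formula} and \eqref{eq:b} give
 \[
    f_{22}=\bigl(\tfrac12+o(1)\bigr)\,|ub|\,|b/G'|\longrightarrow\infty.
 \]
 With $\varepsilon=1/(ub)$, the same formulas give
 \begin{equation}\label{eq:X}
    X=G-\frac{2G'}{b}\,\psi,\qquad
    \psi=\frac{1+\bar\varepsilon e^{-\mu t}}
              {|1+\varepsilon e^{-\mu t}|^2-|\varepsilon|^2}.
 \end{equation}
 The logarithmic derivatives of $u$ and $b$ with respect to $t$ and
 $\theta$ are bounded as $t\to\infty$. Hence $\varepsilon$ tends to $0$
 together with its first derivatives in $t$ and $\theta$, and so does
 $\psi-1$. The functions $z^{-d}(G-G(0))$ and $z^{-d}G'/b$ are
 holomorphic at $0$. It follows from \eqref{eq:X} that
 $h:=z^{-d}(X-G(0))$ tends to
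 \[
    a=\begin{cases}
        \alpha(\mu+m)/(\mu-m)&(k=0),\\
        2m\alpha/\beta&(k>0),
      \end{cases}
 \]
 which is not zero, and that the derivatives of $h$ in $t$ and $\theta$
 tend to $0$.

 Set $\xi=z(h/a)^{1/d}$, using the root close to $1$. Since the forms
 $z\,dt$ and $z\,d\theta$ are bounded in the $z$-plane, we have
 $d\xi\to dz$ as $z\to0$. Thus $\xi$ extends to a $C^1$ coordinate
 centered at the puncture, and $X=G(0)+a\xi^d$.

 (3) The end is proper because $f_{22}\to\infty$. If $d=1$, then $X$ is
 injective near the puncture, so the end is properly embedded. If
 $d\ge2$, consider the continuous real function
 \[
    f_{22}(e^{2\pi i/d}\xi)-f_{22}(\xi).
 \]
 Its mean over each small circle $|\xi|=\mathrm{const}$ is zero, so it
 vanishes somewhere on that circle. At such a $\xi$, the distinct
 points $\xi$ and $e^{2\pi i/d}\xi$ have the same $X$ and the same
 $f_{22}$. Hence $f$ is not injective on any neighborhood of the end.
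\end{proof}

\section{The Osserman-type inequality}\label{sec:osserman}

\begin{proof}[Proof of Theorem~\ref{thm:osserman}]
 By Corollary~\ref{cor:finite}, we can write
 $M^2=\overline M^2\setminus\{p_1,\dots,p_n\}$.

 Suppose first that $g$ is constant. By Fact~\ref{fact:rep} and
 Remark~\ref{rem:normalize}, we may assume that $g=0$ and
 \[
    F=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
    f=\begin{pmatrix}1&\bar x\\x&|x|^2-1\end{pmatrix},
    \qquad\text{where } dx=\omega.
 \]
 Then $x=f_{21}$ is defined on $M^2$, and $ds^2=|dx|^2$ is a complete
 Riemannian metric. So $x\colon M^2\to\C$ is a covering, hence
 biholomorphic. Thus $G$ is constant, $\chi(\overline M^2)=2$ and
 $n=1$. Equality holds in \eqref{eq:osserman}, and the only end is
 regular and properly embedded.

 Now let $g$ be nonconstant. If some end is not regular, then
 $\deg(G)=\infty$ and \eqref{eq:osserman} is strict, as asserted. So
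 assume that all ends are regular. After a rigid motion, $G$ is finite
 at every $p_j$. By Proposition~\ref{prop:graph}, $Q/dG$ has a pole of
 order $d_j+1\ge2$ at $p_j$.

 Since $F$ is a holomorphic immersion, the matrix-valued form in
 \eqref{eq:dual} has neither zeros nor poles on $M^2$. Therefore $Q/dG$
 is holomorphic on $M^2$ and vanishes exactly at the poles of $G$, with
 twice their order. A nonzero meromorphic $1$-form on $\overline M^2$
 has degree $-\chi(\overline M^2)$, so
 \[
    2\deg(G)-\sum_{j=1}^n(d_j+1)=-\chi(\overline M^2).
 \]
 This is \eqref{eq:jm}. It implies \eqref{eq:osserman}, with equality
 exactly when every $d_j$ is $1$. By Proposition~\ref{prop:graph}, this
 means that every end is properly embedded.
\end{proof}

\begin{example}
 The parabolic catenoid of \cite{FRUYY} has $G=z$ and
 $g=(\log z+1)/(\log z-1)$ on $\C\setminus\{0\}$. At $z=0$ we have
 $\mu=0$, $m=1$, $b=-1$ and $\eta=1-t$. So \eqref{eq:b} and
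 \eqref{eq:formula} give
 \[
    Q=\frac{dz^2}{4z^2},\qquad
    f_{22}=\frac{t-2}{2|z|},\qquad X=-\frac{t}{t-2}\,z.
 \]
 Here $d=1$. The form $Q/dG$ also has a double pole at $z=\infty$, and
 \eqref{eq:jm} reads $2=-2+2+2$.
\end{example}

\end{document}
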